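# Logit Dynamics in Matroid and Network Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how quickly noisy best responses approach their stationary distribution in atomic congestion games. In the logit dynamics, $n$ agents revise their strategies one at a time with rationality level $T$, and the state converges to the Gibbs distribution of Rosenthal's potential. The general bound on the convergence time is exponential in $n$ even for constant $T$. We show that in every matroid game the relaxation time is at most $n\exp(T\delta)$, where $\delta$ is the largest increase in delay that one additional agent causes on a resource. For acyclic network games with a common sink or a common source we prove the bound $n\exp(T\Delta)$, where $\Delta$ is the largest sum of such increases along a path. Both bounds hold for all non-decreasing delays and are tight up to a factor of 2. In contrast, with two commodities, or with any non-matroid antichain as strategy space, convergence can take exponential time for constant $T$ and $\Delta$.

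We also consider the case in which $T$ is part of the input. For both classes of games we sample from the Gibbs distribution in polynomial time, with $T$ and the delays encoded in binary. This answers an open question of Kleer for matroid games and extends his sampling result from extension-parallel networks to all acyclic networks.

## 1 Introduction

Congestion games [23] are a standard model for routing and load balancing among selfish agents. Their pure Nash equilibria are PLS-hard to compute in general, but there are two classical tractable cases. In symmetric network games an equilibrium is obtained from a minimum cost flow [10]. In matroid games best responses converge in polynomial time, and no larger class of strategy spaces guarantees this [1]. These results concern agents who never make mistakes.

A prominent model of agents who do is the *logit dynamics* of Blume [4]. In each step a random agent picks a new strategy with probability proportional to $\exp(-T\cdot\text{delay})$. The long-run outcome is a distribution over states, the *Gibbs distribution*. In traffic assignment a distribution of this form is known as conditional stochastic user equilibrium [12]. As a prediction it is useful only if the agents get close to it in reasonable time, or if we can at least sample from it.

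Few guarantees of either kind are known. Auletta et al. [3] bound the convergence time for all potential games. Their general bound is exponential in $T$ times the range of the potential, which typically grows at least linearly with the number of agents. Shah and Shin [24] and Borowski and Marden [5] obtain fast convergence for modified dynamics with a fixed number of strategies and agent types. Kleer [15] treats symmetric games on extension-parallel networks. He shows that the dynamics converges quickly for every $T$ if agents may also exchange their strategies, and he gives a sampler for certain capacitated games on uniform matroids. He asks whether the tractability results for Nash equilibria have analogues for the Gibbs distribution, and poses sampling in general matroid games as a concrete open problem. Recently, Qiao and Sun [22] designed a sampler for acyclic route sets, without a general bound on its convergence time.

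We address both classical cases and begin with the unmodified logit dynamics. Section 2 contains the definitions. In Section 3 we show that the relaxation time in *matroid games* is at most $n\exp(T\delta)$, where $\delta$ is the largest jump of a delay function. The bound does not depend on the number of resources, the ranks, or the size of the delays.

Section 4 contains our main result. In *acyclic network games* with a common sink or a common source the relaxation time is at most $n\exp(T\Delta)$, where $\Delta$ is the largest sum of jumps along a path. In particular, this covers symmetric games on all acyclic networks. Thus, if $\Delta$ is bounded, then in both classes the agents reach the Gibbs distribution in polynomial time for every constant $T$, and even for $T=O(\log n)$.

In Section 5 we show that the structural assumptions are needed. With *two commodities* the relaxation time can be exponential for constant $T$ and $\Delta$. The same holds for every antichain of strategies that is not a matroid, which parallels the characterization in [1].

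When $T$ is very large, the logit dynamics is slow even for two agents. In Section 6 we therefore turn to centralized algorithms and give polynomial time samplers for both classes and every $T$. Here we build on the recent approximation schemes for common bases of two matroids [9, 20], in the general form due to Chen and Liu [9]. For matroid games the reduction is short, and the work lies in avoiding a pseudo-polynomial dependence on $T$. For networks we also have to encode the number of path decompositions of a flow.

The proofs in Sections 3 and 4 are self-contained. The first uses the Bochner method for particle systems of Boudou et al. [6]. This method was recently applied to labeled particles with occupancy-dependent rates by Chen et al. [8], a setting close to singleton games, and to chains that add and delete elements by Chen and Liu [9]. We combine it with the spectral property of rank-two matroids that underlies the work of Anari et al. [2]. This argument does not extend directly to paths, because two paths can meet many times. For networks we instead reveal all paths layer by layer and track a quadratic form that accounts for their future meetings. Revealing coordinates one at a time is in the spirit of the martingale method [17] and of the transport argument in [20].

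## 2 Model and Initial Results

A *congestion game* has a set $N$ of $n\ge2$ agents and a set $E$ of $m$ resources. Agent $i$ has a nonempty strategy space $\mathcal S_i\subseteq 2^E$. In a state $S=(S_1,\dots,S_n)$, let $n_e$ be the number of agents that use $e$. Each resource has a non-decreasing delay function $d_e$, and the delay of agent $i$ is $\sum_{e\in S_i}d_e(n_e)$. When one agent changes her strategy, her delay changes by the same amount as Rosenthal's potential
$$\Phi(S)=\sum_{e\in E}\sum_{x=1}^{n_e}d_e(x).$$

In a *matroid game* each $\mathcal S_i$ is the set of bases of a matroid. Singleton games are the case of rank one. In an *acyclic network game* $E$ is the edge set of a directed acyclic graph, and $\mathcal S_i$ consists of all paths from $s_i$ to $t_i\ne s_i$. The game is *single-sink* if all $t_i$ are equal. Games with a common source become single-sink games when we reverse the edges, so we do not treat them separately.

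The *jump* of resource $e$ is $\delta_e=\max_{1\le x<n}(d_e(x+1)-d_e(x))$. We set
$$\delta=\max_{e\in E}\delta_e\qquad\text{and}\qquad\Delta=\max_{i\in N}\max_{S_i\in\mathcal S_i}\sum_{e\in S_i}\delta_e .$$

The *logit dynamics* with rationality level $T\ge0$ repeatedly selects an agent uniformly at random. She picks each strategy with probability proportional to $\exp(-T\cdot\text{her resulting delay})$. This Markov chain is reversible with respect to the *Gibbs distribution* $\pi(S)\propto\exp(-T\Phi(S))$. Unless stated otherwise, $\mathbb E$ denotes expectation under $\pi$.

Let $P_if=\mathbb E[f\mid S_{-i}]$. The transition operator is $P=\frac1n\sum_iP_i$. It is an average of orthogonal projections, so its eigenvalues are nonnegative. The *relaxation time* $t_{\rm rel}$ is the inverse of its spectral gap, i.e. the smallest number such that for all $f$
$$\operatorname{Var}f\le t_{\rm rel}\cdot\mathbb E[f\,(f-Pf)]=\frac{t_{\rm rel}}n\sum_i\mathbb E[(f-P_if)^2].$$
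The *mixing time* $t_{\rm mix}(\varepsilon)$ is the number of steps needed to get within total variation distance $\varepsilon$ of $\pi$ from the worst initial state. It satisfies $t_{\rm mix}(1/4)\ge(t_{\rm rel}-1)\ln2$, see [16].

An example from [15] shows that an exponential dependence on the jumps is unavoidable.

**Observation 1.** *For all $n$, $T$ and $\delta$ there is a singleton game that is also a single-sink acyclic network game, has $\Delta=\delta$, and satisfies $t_{\rm rel}\ge\frac n2(1+\exp(T\delta))$.*

**Example 2.** Agents 1 and 2 choose between two parallel edges with delay $\delta x$. Every other agent has one private edge of delay 0 to the sink. Encode the choices of the first two agents by $z_1,z_2\in\{-1,1\}$, and let $\rho=\tanh(T\delta/2)$. Then $P_1z_1=-\rho z_2$ and $P_2z_2=-\rho z_1$. For $f=z_1-z_2$ we get $f-Pf=\frac{1-\rho}nf$, where $1-\rho=2/(1+\exp(T\delta))$.

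Our upper bounds use a standard dual description of the relaxation time.

**Proposition 3.** *Suppose every $f$ with $\mathbb Ef=0$ can be written as $f=\sum_ih_i$ with $P_ih_i=0$ for all $i$ and $\sum_i\mathbb E[h_i^2]\le C\,\mathbb E[f^2]$. Then $t_{\rm rel}\le Cn$.*

*Proof.* As $h_i$ is orthogonal to $P_if$, the Cauchy–Schwarz inequality gives
$$\mathbb E[f^2]=\sum_i\mathbb E[(f-P_if)h_i]\le\Big(\sum_i\mathbb E[(f-P_if)^2]\Big)^{1/2}\big(C\,\mathbb E[f^2]\big)^{1/2}.$$
Squaring yields the claim. ∎

A bound on the relaxation time gives a bound on the mixing time that is independent of the size of the delays.

**Proposition 4.** *In every congestion game, $t_{\rm mix}(\varepsilon)\le\lceil n\ln(2n/\varepsilon)\rceil+\lceil t_{\rm rel}\,(Tn^2\Delta+\ln(1/\varepsilon))\rceil$.*

*Proof.* Let $\lambda_i$ be the logit distribution of agent $i$ when she is alone in the game, and let $\lambda=\prod_i\lambda_i$. The other agents raise the delay of each of her strategies by an amount in $[0,n\Delta]$. Hence every update of $i$ picks $S_i$ with probability at most $\exp(Tn\Delta)\lambda_i(S_i)$. For the same reason, $\pi\ge\exp(-Tn^2\Delta)\lambda$.

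With probability at least $1-\varepsilon/2$, every agent is selected during the first $\lceil n\ln(2n/\varepsilon)\rceil$ steps. Fix such a sequence of selections and consider the last update of each agent. The resulting state equals $S$ with probability at most $\exp(Tn^2\Delta)\lambda(S)\le\exp(2Tn^2\Delta)\pi(S)$. Its density therefore has norm at most $\exp(Tn^2\Delta)$ in $L^2(\pi)$. After $t$ further steps the distance to $\pi$ is at most $\frac12\exp(Tn^2\Delta-t/t_{\rm rel})$. ∎

## 3 Matroid Congestion Games

In this section only, agent $i$ may pay an additional personal constant $c_{ie}\in\mathbb R$ for each resource $e$ she uses. The Gibbs distribution is then defined by the potential $\Phi(S)+\sum_i\sum_{e\in S_i}c_{ie}$. Propositions 3 and 4 hold with the same proofs.

**Theorem 5.** *In every matroid game, with or without personal constants, $t_{\rm rel}\le n\exp(T\delta)$.*

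*Proof.* We view a state as a basis of the direct sum of the agents' matroids on the ground set $N\times E$. Let $R$ be its rank. We say that the element $(i,e)$ *belongs to* $i$ and *lies on* $e$. For a basis let $\mu(S)=\prod_{(i,e)\in S}\exp(-Tc_{ie})$, and let $\mu=0$ on all other sets. For an arbitrary set $A$ let $W(A)=\exp(-T\Phi(A))$, where $\Phi(A)$ is computed from the numbers of elements of $A$ on the resources. Then $\pi\propto\mu W$.

We first construct the decomposition. Let $g$ be a function on the states. For an independent set $A$ of size $R-1$, let $\bar g(A)$ be the $\mu$-weighted average of $g$ over the bases that contain $A$. For $u\in S$ define
$$D_u(S)=g(S)-\bar g(S-u),\qquad r_u(S)=\frac{W(S-u)}{W(S)},\qquad h_u(S)=r_u(S)D_u(S).$$
Let $h_i(S)$ be the sum of $h_u(S)$ over the elements $u\in S$ that belong to $i$, and let $Lg=\sum_ih_i$. For every $A$ as above, summation over the bases $A+v$ gives
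$$\sum_v\mu(A+v)W(A+v)\,h_v(A+v)=W(A)\sum_v\mu(A+v)\big(g(A+v)-\bar g(A)\big)=0 .$$
All these $v$ belong to the same agent. Summing over the sets $A$ that agree with $S_{-i}$ and lack one element of agent $i$, we obtain $P_ih_i=0$. In particular, $\mathbb E[Lg]=0$.

The same grouping shows that $\mathbb E[g\,Lg]$ is a positive multiple of
$$\sum_AW(A)\sum_v\mu(A+v)\big(g(A+v)-\bar g(A)\big)^2 .$$
Any two bases are connected by single exchanges, so the kernel of the linear map $L$ consists of the constants. Hence every $f$ with $\mathbb Ef=0$ equals $Lg$ for some $g$. We fix such $f$ and $g$ and bound $\sum_i\mathbb E[h_i^2]$.

Let $A$ be an independent set of size $R-2$. We claim that
$$\sum_{u\ne v}\mu(A+u+v)\,D_u(A+u+v)\,D_v(A+u+v)\ge0,\tag{1}$$
where the sum ranges over the ordered pairs that complete $A$ to a basis. Contracting $A$ leaves a matroid of rank two. Its bases are the pairs of non-loops from different parallel classes. Thus, after a positive scaling of the variables, the quadratic form of the matrix $B_{uv}=\mu(A+u+v)$ on the non-loops is
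$$\Big(\sum_uy_u\Big)^2-\sum_{\text{classes }C}\Big(\sum_{u\in C}y_u\Big)^2 .$$
So $B$ has at most one positive eigenvalue. As $\mathbf 1^\top B\mathbf 1>0$, every vector $a$ with $a^\top B\mathbf 1=0$ satisfies $a^\top Ba\le0$.

Let $\langle\cdot\rangle$ denote the average over pairs $(u,v)$ with weights $B_{uv}$. Put $G(u,v)=g(A+u+v)$ and $a(u)=\bar g(A+u)$, which is the conditional average of $G$ given $u$. Adding a constant to $g$ does not affect (1), so we may assume $\langle G\rangle=0$. Then $a^\top B\mathbf 1=0$ and $\langle a(u)a(v)\rangle\le0$. Using symmetry and $\langle G\,a(u)\rangle=\langle a(u)^2\rangle$, we get
$$\big\langle(G-a(v))(G-a(u))\big\rangle=\big\langle(G-a(u)-a(v))^2\big\rangle-\langle a(u)a(v)\rangle\ge0 .$$
This proves (1).

If $u,v\in S$ lie on different resources, then $W(S-u-v)=W(S)r_ur_v$. If both lie on $e$, then $W(S-u-v)=W(S)r_ur_v(1-\theta_e)$, where
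$$\theta_e=1-\exp\big(-T(d_e(n_e)-d_e(n_e-1))\big)\in[0,\theta],\qquad\theta=1-\exp(-T\delta).$$
The set $A$ determines to which agents the two missing elements belong. Multiply (1) by $W(A)$ and sum over the sets that lack two elements of one agent. Such elements lie on different resources, so the cross terms in $\sum_i\mathbb E[h_i^2]$ have a nonnegative sum. Hence
$$\sum_i\mathbb E[h_i^2]\ge\mathbb E\Big[\sum_{u\in S}h_u^2\Big].$$
Now sum instead over the sets that lack elements of two different agents. This gives the first inequality in
$$\sum_{i\ne j}\mathbb E[h_ih_j]\ \ge\ \mathbb E\Big[\sum_{e:\,n_e\ge2}\theta_e\sum_{\substack{u\ne v\in S\\ \text{on }e}}h_uh_v\Big]\ \ge\ -\theta\,\mathbb E\Big[\sum_{u\in S}h_u^2\Big]\ \ge\ -\theta\sum_i\mathbb E[h_i^2].$$
The second one uses $\sum_{u\ne v}h_uh_v\ge-\sum_uh_u^2$ on each resource. It follows that $\mathbb E[f^2]\ge(1-\theta)\sum_i\mathbb E[h_i^2]$, and Proposition 3 applies. ∎

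Personal constants allow us to treat the altruistic agents of Hoefer and Skopalik [13]. In their model agent $i$ minimizes $1-\beta_i$ times her own delay plus $\beta_i$ times the total delay, where $\beta_i\in[0,1]$. They show that linear delays $a_ex+b_e$ admit a weighted potential. Indeed, agent $i$ compares strategies as if resource $e$ had cost $(1+\beta_i)(a_ex+c_{ie})$ with $c_{ie}=(b_e-\beta_ia_e)/(1+\beta_i)$.

**Corollary 6.** *Consider a matroid game with linear delays and arbitrary altruism levels, in which agent $i$ has rationality level $T/(1+\beta_i)$. Then $t_{\rm rel}\le n\exp(T\max_ea_e)$.*

## 4 Network Games

In the previous proof an element lies on a single resource, so the interactions split into disjoint groups. Paths can intersect in much more complicated patterns. With a common sink, however, two agents who meet have the same options from then on. This symmetry turns out to be sufficient.

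**Theorem 7.** *In every single-sink acyclic network game, $t_{\rm rel}\le n\exp(T\Delta)$.*

*Proof.* We first arrange the network in layers. We then attach a quadratic form to every partially revealed state, and finally use these forms to construct the decomposition for Proposition 3.

*Layers.* Delete all nodes and edges that occur in no strategy. Let $\tau(v)$ be the maximum of $\sum_e\delta_e$ over the paths from any source to $v$. The sink has value $\Delta$, and $\tau(w)-\tau(v)\ge\delta_e$ for each edge $e=(v,w)$. Choose a topological order $v_0,\dots,v_q$ along which $\tau$ is non-decreasing. Then $v_q$ is the sink. Put $\tau_k=\tau(v_k)-\tau(v_{k-1})$, so that $\sum_k\tau_k\le\Delta$.

Layer $k\in\{0,\dots,q\}$ consists of the following *positions*. It contains a copy of each edge $e=(v_a,v_b)$ with $a<k\le b$. This copy has delay function $d_e\cdot\tau_k/(\tau(v_b)-\tau(v_a))$. If the denominator vanishes, then $\delta_e=0$ and we use $d_e/(b-a)$ instead. The layer also contains a private waiting position of delay 0 for each agent whose source $v_a$ has $a\ge k$.

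From layer $k<q$ an agent proceeds as follows. If her edge ends in $v_k$, or if she is waiting and her source is $v_k$, she chooses the copy in layer $k+1$ of any edge leaving $v_k$. Otherwise she continues on her edge or keeps waiting.

This describes the same states with the same potential. All jumps in layer $k\ge1$ are at most $\tau_k$. Every position outside the last layer has a successor, and its successors do not depend on the agent who occupies it. Here we use that the sink is common.

*Quadratic forms.* We reveal a random state $S\sim\pi$ in rounds $k=1,\dots,q$. Round $k$ consists of $n$ *move steps*, each of which reveals the position of one agent in layer $k$. It ends with a *charge step*, which reveals nothing and marks layer $k$ as charged. Layer 0 is charged from the start.

At any stage, the revealed information is a tuple $\sigma=(\sigma_1,\dots,\sigma_n)$ of initial segments of paths. We denote its probability by $\pi(\sigma)$. For $I\subseteq N$ let
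$$Z_I(\sigma)=\sum\exp\big(-T\cdot\text{potential generated by the agents of }N\setminus I\text{ in the uncharged layers}\big),$$
where the sum ranges over all completions of the segments of the agents in $N\setminus I$. The agents in $I$ are not counted in any congestion. Thus $Z_I(\sigma)$ is positive and does not depend on their segments. We write $Z,Z_i,Z_{ij}$ for $I=\emptyset,\{i\},\{i,j\}$. For $i\ne j$ and $H\in\mathbb R^n$ define
$$M_{ij}(\sigma)=\frac{Z(\sigma)Z_{ij}(\sigma)}{Z_i(\sigma)Z_j(\sigma)},\qquad Q_\sigma(H)=\Big(\sum_iH_i\Big)^2-\sum_{i\ne j}M_{ij}(\sigma)H_iH_j .$$
After the last charge step all $Z_I$ equal 1, and so $Q_\sigma(H)=\sum_iH_i^2$.

Consider a move step of agent $j$, and let $\sigma b$ be the extension of $\sigma$ by her new position $b$. We have $Z_I(\sigma)=\sum_bZ_I(\sigma b)$ if $j\notin I$, and $Z_I(\sigma b)=Z_I(\sigma)$ if $j\in I$. Therefore
$$p(b)=\frac{Z(\sigma b)}{Z(\sigma)}\qquad\text{and}\qquad p_i(b)=\frac{Z_i(\sigma b)}{Z_i(\sigma)}\quad(i\ne j)$$
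are probability distributions. The first equals $\pi(\sigma b)/\pi(\sigma)$. The second does not depend on $\sigma_i$.

Given $H\in\mathbb R^n$ and numbers $y(b)$ with $\sum_bp(b)y(b)=\sum_iH_i$, define vectors $H^b$ by
$$H_i^b=\frac{p_i(b)}{p(b)}H_i\quad(i\ne j),\qquad H_j^b=y(b)-\sum_{i\ne j}H_i^b .\tag{2}$$
Then $\sum_bp(b)H^b=H$. For distinct $i,l\ne j$, substitution gives
$$p(b)M_{il}(\sigma b)H_i^bH_l^b=\frac{Z(\sigma)Z_{il}(\sigma b)}{Z_i(\sigma)Z_l(\sigma)}H_iH_l,$$
and the sum over $b$ is $M_{il}(\sigma)H_iH_l$. For $i\ne j$, substitution gives $M_{ij}(\sigma b)H_i^b=M_{ij}(\sigma)H_i$. Hence $\sum_bp(b)M_{ij}(\sigma b)H_i^bH_j^b=M_{ij}(\sigma)H_iH_j$. All terms involving $M$ are thus preserved on average, and
$$\sum_bp(b)Q_{\sigma b}(H^b)=Q_\sigma(H)+\operatorname{Var}_p(y).\tag{3}$$

Now consider the charge step of round $k$ and fix $\sigma$. We mark the quantities after the step with a prime. We claim that
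$$\text{if }Q'_\sigma\text{ is positive semidefinite, then }\ Q_\sigma(H)\ge\exp(-T\tau_k)\,Q'_\sigma(H)\ \text{ for all }H.\tag{4}$$
Group the agents by their positions in layer $k$. The quotient $Z_I/Z'_I$ is the weight that the agents outside $I$ generate in this layer. Hence $M_{ij}=M'_{ij}$ for agents in different groups. For two of the $n_v$ agents at position $v$ we have $M_{ij}=\gamma_vM'_{ij}$, where
$$\gamma_v=\exp\big(-T(d_v(n_v)-d_v(n_v-1))\big)\in[\exp(-T\tau_k),1].$$
The value $Z'_I$ depends only on how many agents outside $I$ occupy each position of layer $k$. So $M'$ and $M$ are invariant under permutations within the groups. For $n_v\ge2$ let $m_v>0$ be the common value of $M'_{ij}$ within the group at $v$.

Write $H=\bar H+\sum_vH^{(v)}$, where $\bar H$ is constant on each group, and $H^{(v)}$ is supported on the group at $v$ and has sum zero. Only groups with $n_v\ge2$ contribute to the sum. These vectors are pairwise orthogonal. By the invariance, $H^{(v)}$ is an eigenvector of the matrix of $Q'_\sigma$ with eigenvalue $m_v$, and of the matrix of $Q_\sigma$ with eigenvalue $\gamma_vm_v$. Consequently,
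$$Q'_\sigma(H)=Q'_\sigma(\bar H)+\sum_vm_v\|H^{(v)}\|^2,\qquad Q_\sigma(H)=Q_\sigma(\bar H)+\sum_v\gamma_vm_v\|H^{(v)}\|^2 .$$
As $\bar H$ is constant on each group, we also have
$$Q_\sigma(\bar H)-Q'_\sigma(\bar H)=\sum_v(1-\gamma_v)m_v\sum_{i\ne j\text{ at }v}\bar H_i\bar H_j\ge0 .$$
Together with $Q'_\sigma(\bar H)\ge0$ this proves (4).

It follows by backward induction that all forms are positive semidefinite. This is clear at the end. It passes through a charge step by (4), and through a move step by (3) with the constant choice $y(b)=\sum_iH_i$. In particular, the inequality in (4) holds at every charge step.

*Decomposition.* Let $\mathbb Ef=0$. At every stage we construct vectors $H(\sigma)$ such that
$$\sum_iH_i(\sigma)=\mathbb E[f\mid\sigma]\qquad\text{and}\qquad\sum_{\sigma_i}\pi(\sigma)H_i(\sigma)=0\ \text{ for all }i\text{ and }\sigma_{-i}.\tag{5}$$
We start with $H=0$. A charge step leaves $H$ unchanged. In a move step of agent $j$ we set $H(\sigma b)=H^b$, using (2) with $y(b)=\mathbb E[f\mid\sigma b]$.

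This maintains the first condition in (5). For the second, let $i\ne j$. Then $\pi(\sigma b)H_i(\sigma b)=p_i(b)\,\pi(\sigma)H_i(\sigma)$. Since $p_i(b)$ does not depend on $\sigma_i$, the sum over $\sigma_i$ still vanishes. For $i=j$, summation over $b$ gives $\pi(\sigma)H_j(\sigma)$, and the sum of this over $\sigma_j$ vanishes.

We follow the quantity $\mathbb E[Q_\sigma(H(\sigma))]$, which is initially zero. By (3), a move step increases it by the increase of $\mathbb E[\mathbb E[f\mid\sigma]^2]$. These increments are nonnegative and add up to $\mathbb E[f^2]$. By (4), the charge step of round $k$ multiplies it by at most $\exp(T\tau_k)$. At the end $\sigma$ is the whole state, and the functions $h_i=H_i$ satisfy
$$\sum_i\mathbb E[h_i^2]\le\exp\Big(T\sum_k\tau_k\Big)\mathbb E[f^2]\le\exp(T\Delta)\,\mathbb E[f^2].$$
By (5) we have $f=\sum_ih_i$ and $P_ih_i=0$. Proposition 3 completes the proof. ∎

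By Observation 1, Theorems 5 and 7 are tight up to a factor of 2. Proposition 4 turns them into bounds on the mixing time.

**Corollary 8.** *In matroid games $t_{\rm mix}(\varepsilon)=O\big(n\exp(T\delta)(Tn^2\Delta+\ln(n/\varepsilon))\big)$. In single-sink acyclic network games the same holds with $\exp(T\Delta)$ in place of $\exp(T\delta)$.*

## 5 General Games

We now show that for other strategy spaces a constant rationality level can already trap the agents for exponential time. We use a bottleneck argument. Suppose an integer-valued function $X$ of the state changes by at most 1 in each step of the dynamics. Then
$$t_{\rm rel}\ge\frac{\min\{\pi(X<0),\,\pi(X>0)\}}{\pi(X=0)}.\tag{6}$$
Indeed, the variance of $f=\operatorname{sign}X$ is at least the numerator. The value of $f$ changes only in steps that enter or leave $\{X=0\}$, and then by 1. Since $\mathbb E[f(f-Pf)]$ is half the expected squared change in one step, it is at most the denominator.

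**Theorem 9.** *There are a constant $T_0$ and acyclic network games with arbitrarily many agents, two source-sink pairs, delay functions $x$ and $0$, and bounded $\Delta$, such that $t_{\rm rel}\ge\exp(n)$ for all $T\ge T_0$.*

*Proof.* For a constant $D$ and infinitely many multiples $k$ of 4, there is a $D$-regular bipartite graph with $k$ vertices on each side and the following property. Any $k/4$ left vertices and any $k/4$ right vertices span at least $k/4$ edges. This follows from the expander mixing lemma for the bipartite Ramanujan graphs of [18] with $D=128$. Color each side greedily with $q=D^2$ colors so that vertices with a common neighbor receive different colors.

For a left vertex of color $b$ create a directed *horizontal line* whose nodes have labels $(1,b),\dots,(q,b)$. For a right vertex of color $a$ create a *vertical line* with labels $(a,1),\dots,(a,q)$. If the two vertices are adjacent, identify the nodes with label $(a,b)$ on their lines. By the coloring, lines of the same direction remain disjoint.

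Take two copies of this network. Connect $s_1$ to the first node of each horizontal line, and its last node to $t_1$. Connect $s_2$ and $t_2$ to the vertical lines in the same way. Finally, replace each labeled node by an edge with delay $x$. All other edges have delay 0. Each of the two commodities has $k$ agents, so $n=2k$.

Every step between labeled nodes increases one coordinate by 1. Hence the network is acyclic, $\Delta<2q$, and each agent has at most $2k\cdot4^q$ paths. Each path stays within one copy. It visits $q$ labeled nodes if it is a line of its commodity, and more otherwise. Therefore the *excess* $\Phi(S)-nq$ is at least the number of agents not on lines plus the number of pairs of agents that share a labeled node.

Let $X$ be the number of agents of commodity 1 in the first copy minus $k/2$. Each of the sets $\{X>0\}$ and $\{X<0\}$ contains $(k!)^2$ states of excess 0, in which the commodities fill their lines in different copies.

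If $X=0$, then some copy contains at least $k/2$ agents of each commodity. Suppose one commodity occupies fewer than $k/4$ lines there. Then at least $k/4$ of its agents are not on a line or share their line with an agent of smaller index. Otherwise, the expansion property yields $k/4$ intersecting pairs. In both cases the excess is at least $k/4$. By (6) and $k!\ge(k/3)^k$,
$$t_{\rm rel}\ge\frac{(k!)^2\exp(Tk/4)}{(2k\cdot4^q)^{2k}}\ge\Big(\frac{\exp(T/8)}{6\cdot4^q}\Big)^n.$$
This is at least $\exp(n)$ once $T$ exceeds a constant. ∎

If we impose conditions only on the individual strategy spaces, then matroids are the exact boundary among antichains.

**Theorem 10.** *Let $\Sigma$ be a nonempty antichain on a finite ground set that is not the set of bases of a matroid. There are a constant $T_0$ and games with arbitrarily many agents, all strategy spaces isomorphic to $\Sigma$, nonnegative delays and $\Delta\le6$, such that $t_{\rm rel}\ge\exp(n)$ for all $T\ge T_0$.*

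*Proof.* Consider the convex hull of the incidence vectors of $\Sigma$ plus the nonnegative orthant. As $\Sigma$ is an antichain, each of its members is a vertex of this polyhedron. The vertices are connected by bounded edges.

Suppose every bounded edge exchanges one element for another. Then all members have the same size, and their convex hull is a bounded face. A $0/1$-polytope all of whose edges are such exchanges is a matroid base polytope [11], a contradiction. Hence some bounded edge joins sets $Y$ and $Y'$ whose symmetric difference contains three elements $r_1,r_2,r_3$.

There are positive weights $c_r$ under which exactly $Y$ and $Y'$ have minimum weight. We scale them so that all $c_r\ge1$ and every other member is heavier by at least 3.

Take a 3-regular bipartite expander on $n$ vertices, in which every set of $n/2$ vertices has at least $\eta n$ outgoing edges for a constant $\eta>0$. Color its edges properly with $r_1,r_2,r_3$. Each vertex is an agent with her own copy of $\Sigma$. For an edge of color $r$ we identify the copies of $r$ at its endpoints, and give this shared resource delay $c_r+2x-3$. Every other copy of an element $r$ has constant delay $c_r$. Up to an additive constant,
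$$\Phi(S)=\sum_i\sum_{r\in S_i}c_r+\sum_{e\text{ shared}}(n_e-1)^2 .$$

Both sums are minimized by the state $S^+$ in which the left agents play $Y$ and the right agents play $Y'$. They are also minimized by the opposite state $S^-$. Let $U$ be the set of agents that play as in $S^+$, and let $X=|U|-n/2$.

An edge leaving $U$ may lead to an agent who plays as in $S^-$. Then its resource has congestion 0 or 2. Otherwise it leads to an agent who plays neither $Y$ nor $Y'$, and her extra weight pays one unit for each of her three edges. So $X=0$ implies $\Phi(S)\ge\Phi(S^+)+\eta n$. By (6) we get $t_{\rm rel}\ge\exp(T\eta n)/|\Sigma|^n$, which proves the theorem. ∎

## 6 Sampling Methods

In this section $T$ and all values $d_e(x)$ are rational numbers encoded in binary, and matroids are given by independence oracles. By Observation 1, simulating the agents is too slow in this setting.

We rely on the following theorem of Chen and Liu [9]. Let $\mu,\nu:2^U\to\mathbb R_{\ge0}$ be given by evaluation oracles. Suppose their generating polynomials $\sum_A\mu(A)z^A$ and $\sum_A\nu(A)z^A$ are log-concave on the positive orthant. Suppose also that we know one set in each support, and a bound $\mathcal R$ on the ratio of any two positive values of either function. Then $\sum_A\mu(A)\nu(U\setminus A)$ has a fully polynomial randomized approximation scheme whose running time is polynomial in $|U|$ and $\log\mathcal R$.

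We call a weight function *Lorentzian* if its generating polynomial is Lorentzian in the sense of Brändén and Huh [7]. Such polynomials are log-concave. They are closed under products, derivatives, and setting variables to zero. We use two sufficient conditions from [7], both for functions supported on sets of one size $D$.

* **(a)** A weight function is Lorentzian if its negative logarithm is M-convex. This covers the indicator of the bases of a matroid. It also covers products of positive log-concave functions of the numbers of elements in disjoint blocks, see [19].
* **(b)** Let $U$ be the disjoint union of $V$ and $V'$, and give weight $g_j$ to each $D$-set with $j$ elements in $V'$. This function is Lorentzian if the sequence $g_j\binom{|V|}{D-j}\binom{|V'|}{j}/\binom Dj$ is log-concave without internal zeros. Indeed, it is then the polarization of a bivariate Lorentzian polynomial.

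Our functions $\mu$ and $\nu$ will be Lorentzian, and their supports will be the bases of matroids with efficient independence tests. Fixing whether an element lies in $A$ preserves these properties, unless it empties a support. Sets in the supports can be found greedily. The standard reduction from sampling to counting [14] therefore samples $A$ with probability proportional to $\mu(A)\nu(U\setminus A)$, up to distance $\varepsilon$, in time polynomial in $|U|$, $\log\mathcal R$ and $\log(1/\varepsilon)$.

**Theorem 11.** *For matroid games and for single-sink acyclic network games, a state can be sampled from a distribution within total variation distance $\varepsilon$ of $\pi$ in time polynomial in the input size and $\log(1/\varepsilon)$.*

*Proof.* It suffices to achieve distance $O(\varepsilon)$. We first replace the numbers $a_{ej}=Td_e(j)$ by numbers of polynomial magnitude that are still non-decreasing in $j$. Let $\Lambda=\lceil nm+\ln(1/\varepsilon)\rceil$. Here we call $T\Phi(S)-\min T\Phi$ the *excess* of $S$. We ensure that the excess of each state is either unchanged, or at least $\Lambda$ both before and after the replacement. As there are at most $2^{nm}$ states, this changes $\pi$ by at most $\varepsilon$.

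In a matroid game let $\alpha_0<\alpha_1<\cdots$ be the distinct values of the $a_{ej}$. Let $N_l(S)$ count the pairs $(e,j)$ with $j\le n_e$ and $a_{ej}\ge\alpha_l$. Up to a constant,
$$T\Phi(S)=\sum_{l\ge1}(\alpha_l-\alpha_{l-1})N_l(S).$$
Some state minimizes all $N_l$ simultaneously. To see this, consider the subsets of $E\times\{1,\dots,n\}$ that, for some state, contain exactly $n_e$ pairs $(e,j)$ for each $e$. They are the bases of the matroid induced from the direct sum of the agents' matroids by joining each $(i,e)$ to all $(e,j)$, see [21]. A basis of minimum weight with respect to $a$ minimizes the number of elements above every threshold. Replacing its pairs on $e$ by $(e,1),\dots,(e,n_e)$ increases none of these numbers.

Every excess is thus a nonnegative integer combination of the gaps $\alpha_l-\alpha_{l-1}$. We may therefore shift $\alpha_0$ to 0 and shrink each gap larger than $\Lambda$ to $\Lambda$.

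In a network game we compute congestions $x^*$ of minimum potential by a minimum cost flow, in which edge $e$ has $n$ unit-capacity copies with costs $a_{ej}$ [10]. We pass to the reduced costs of an optimal dual solution, which changes $T\Phi$ by a constant. Now $a_{ej}\le0$ for $j\le x_e^*$ and $a_{ej}\ge0$ for $j>x_e^*$. The excess of $S$ is the sum of $|a_{ej}|$ over the pairs with $\min(n_e,x_e^*)<j\le\max(n_e,x_e^*)$. We may therefore clip all $a_{ej}$ to $[-\Lambda,\Lambda]$.

In both cases, round the numbers $\exp(-a_{ej})$ monotonically to rationals with relative error at most $\varepsilon/(nm)$. Let $w_e(x)$ be the product of the first $x$ of them. Each $w_e$ is log-concave and has values of polynomial length. It remains to sample a state with probability proportional to $\prod_ew_e(n_e)$.

For a matroid game let $U=N\times E$, and let $\mu$ be the indicator of the states, which are bases of some rank $R$. For sets $B$ of size $nm-R$ let
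$$\nu(B)=\prod_ew_e\big(n-|B\cap(N\times\{e\})|\big),$$
and let $\nu=0$ otherwise. Both functions are Lorentzian by (a), and $\mu(S)\nu(U\setminus S)$ is the desired weight.

For a network game with sink $t$, delete the nodes that cannot reach $t$. Let $b_v$ be the number of agents with source $v$. Consider an integer flow $x$ with these supplies, and let $y_v$ be its outflow at $v$. We obtain each state with congestions $x$ exactly once by visiting the nodes in topological order and distributing the $y_v$ agents at $v$ among the outgoing edges. Hence it suffices to sample $x$ with weight
$$\prod_{v\ne t}y_v!\ \prod_e\frac{w_e(x_e)}{x_e!}\tag{7}$$
and then to distribute the agents uniformly at random.

Let $K=2mn^2$. The ground set $U$ contains $K$ *tail slots* and $K$ *head slots* for each edge. The function $\mu$ is a product with one factor per edge. For $0\le x\le n$, the factor of $e$ gives weight $w_e(x)/\big(K^x\binom Kx\big)$ to each set of $x$ tail slots and $K-x$ head slots of $e$. All other sets have weight zero. The sequence in (b) is $w_e(x)/K^x$, so $\mu$ is Lorentzian.

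The function $\nu$ is a product with one factor per node. For $v\ne t$, let $V$ be the tail slots of the outgoing edges and $V'$ the head slots of the incoming edges. The factor of $v$ gives weight $(j+b_v)!$ to each set of size $D=|V|-b_v$ with $j$ elements in $V'$. The sequence in (b) is proportional to $1/(|V'|-j)!$ for $0\le j\le\min(D,|V'|)$, which is log-concave. The factor of $t$ is the indicator of the $n$-subsets of the head slots of its incoming edges. So $\nu$ is Lorentzian as well.

For a set $A$ in the support of $\mu$, let $x_e$ be its number of tail slots of $e$. Then $U\setminus A$ contains $K-x_e$ tail slots and $x_e$ head slots of $e$. Thus $\nu(U\setminus A)$ equals $\prod_{v\ne t}y_v!$ if $x$ is a flow with the given supplies, and it is zero otherwise. Each flow arises from $\prod_e\binom K{x_e}^2$ sets. Its total weight is therefore (7) multiplied by
$$\kappa(x)=\prod_e\prod_{j=0}^{x_e-1}\Big(1-\frac jK\Big)\in\big[\tfrac12,1\big].$$
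We sample $A$ and accept $x$ with probability $1/(2\kappa(x))$, which removes this factor. It suffices to make $O(\log(1/\varepsilon))$ attempts. ∎

## 7 Conclusions

We have determined, up to a factor of 2, the worst-case relaxation time of the logit dynamics in matroid games and in single-sink acyclic network games. In both classes it is governed by the effect of one agent on another rather than by the range of the potential. This property fails for two commodities and for every non-matroid antichain. For arbitrary rationality levels, the Gibbs distribution of both classes can still be sampled in polynomial time.

Our samplers are centralized. It remains open whether some natural decentralized dynamics converges quickly for every $T$ in these games, as the dynamics of [15] does on extension-parallel networks. Our network results do not cover graphs with directed cycles. Finally, we do not know whether the mixing time is $O(n\log n)$ whenever $T\Delta$ is bounded.
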